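\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\idealGame}{\mathcal{G}^{\mathcal{F}}}
\newcommand{\realGame}{\mathcal{G}^{\Pi}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Pseudo-Equilibria by Coupling, or: One Threshold Test Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Psomas, Terzoglou, Wei, and Zikas proved that a pseudo-Nash equilibrium of a game with ideal cryptography remains one when a secure protocol takes the place of the ideal primitive, however large the utilities are. Their proof goes through two reductions with many-sample distinguishers and relies on the hybrid argument.

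We give a proof that consists of one lemma and a union bound. The lemma says that two computationally indistinguishable random \emph{numbers} can be drawn together so that the first exceeds the second only with negligible probability. Its only distinguisher compares one sample with one threshold. We may therefore pretend that real cryptography never lowers the payoff of the prescribed strategy and never raises the payoff of a deviation, and the theorem follows.
\end{abstract}

\section{Introduction}

Game theory and cryptography measure a deviation in different ways. A game theorist asks how much it earns, and a cryptographer asks whether anyone efficient could notice its effect. The two measures can disagree badly: an attack that almost never succeeds is invisible, and yet it is profitable in expectation if the prize is large enough. Hence a Nash equilibrium computed with ideal primitives may disappear once the primitives are implemented.

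Psomas, Terzoglou, Wei, and Zikas~\cite{PTWZ} resolve the disagreement with the \emph{pseudo-Nash equilibrium}, in which players compare averages over polynomially many plays instead of expectations. Their main theorem carries such equilibria from the ideal world to the real one. Because the definition involves many plays, their proof builds distinguishers that take many samples. This paper asks: \emph{Does the cryptographic part of the proof need to look at more than one?}

\subsection{Our contributions}

It does not. We give a short proof of the following theorem, under the hypotheses of~\cite[Theorem~5.1]{PTWZ}. The formal statement is Theorem~\ref{thm:main}.

\begin{theorem}[Informal; due to~\cite{PTWZ}]
Replacing an ideal functionality by a protocol that securely realizes it turns every pseudo-Nash equilibrium of the ideal game into a pseudo-Nash equilibrium of the real game.
\end{theorem}

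\textbf{Order instead of equality.}
A first attempt would be to draw the real and the ideal payoff together so that they are almost always \emph{equal}, and to take a union bound over the plays. This fails, because indistinguishable variables can be statistically far apart: consider a random and a pseudorandom string, both read as integers.

But equality is more than we need. It is enough that the real world pays \emph{at least} as much for the prescribed strategy and \emph{at most} as much for the deviation, and this can be arranged. Comparing a number with a threshold is efficient, so the two distribution functions differ by at most a negligible $\epsilon$. Now match the $u$-quantile of one payoff with the $(u+\epsilon)$-quantile of the other. The pair is in the desired order unless $u>1-\epsilon$. This is Lemma~\ref{lem:coupling}, and with it the union bound goes through.

\textbf{Starting from a Nash equilibrium.}
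The informal version of the theorem in~\cite{PTWZ} also allows the ideal profile to be a Nash equilibrium. Formally, that clause rests on their Theorem~3.1, which concerns bounded payoff distributions that do not depend on the security parameter, and which is proved with the Hoeffding and Berry--Esseen inequalities. We obtain the clause under a weaker hypothesis from one Taylor expansion (Proposition~\ref{prop:nash} and Corollary~\ref{cor:nash}). With no hypothesis at all, the clause is false (Example~\ref{ex:rare}). None of this is needed for Theorem~\ref{thm:main}.

\subsection{Related Work}

Equilibria that tolerate a negligible gain go back to Dodis, Halevi, and Rabin~\cite{DHR}. Halpern and Pass~\cite{HP} and Halpern, Pass, and Seeman~\cite{HPS} transfer equilibria from ideal to real games by comparing expectations. This requires a bound on the utilities. In~\cite{HP}, for instance, a utility normalized to $[0,1]$ serves as the acceptance probability of a distinguisher. A threshold test is just as simple, and it is insensitive to scale.

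The closest work, and the only earlier proof of Theorem~\ref{thm:main} that we know, is~\cite{PTWZ}. Their Propositions~4.1 and~4.2 replace the two sides of a dominance relation in turn. Each argues by contradiction, builds a three-valued distinguisher that compares empirical means, and needs the theorem that indistinguishability extends to polynomially many samples~\cite{Goldreich}. One can shorten that proof by merging the two propositions, but it then still rests on the many-sample theorem, that is, on a hybrid reduction that supplies the other samples and runs the players' test. Our proof uses neither the propositions nor that theorem. No algorithm in it ever runs the players' test, so it applies even to inefficient tests, provided that they are monotone. We share with~\cite{PTWZ} the use of the simulator as the ideal deviation and the final passage from exponent $c+1$ to exponent $c$.

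Our probabilistic tools are classical, and we prove what we use. The shifted quantile coupling belongs to the study of sums with fixed marginals by Makarov~\cite{Makarov} and R\"uschendorf~\cite{Ruschendorf}. Kamihigashi and Stachurski~\cite{KS} use couplings of this kind to measure partial stochastic dominance. The advantage of the best threshold test is the Kolmogorov distance, and Proposition~\ref{prop:nash} is an application of Lindeberg's method~\cite{Lindeberg}. Our contribution is to observe that computational security yields the coupling, and that the coupling yields the theorem.

\section{Preliminaries}\label{sec:prelims}

\subsection{Cryptography notation and definitions}

The security parameter is $\kappa$, and PPT stands for probabilistic polynomial time. A function is \emph{negligible} if, for each constant $c$, it is below $\kappa^{-c}$ for all large $\kappa$. An \emph{ensemble} is a sequence $A=\{A_\kappa\}$ of random variables.

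\begin{definition}[Computational Indistinguishability]
We write $A\cong B$ if every PPT distinguisher $\D$ has negligible advantage $\bigl|\Pr[\D(1^\kappa,A_\kappa)=1]-\Pr[\D(1^\kappa,B_\kappa)=1]\bigr|$.
\end{definition}

As in~\cite[Section~4]{PTWZ}, distinguishers may take advice of polynomial length. Appendix~\ref{app:proofs} shows that Theorem~\ref{thm:main} also holds if they may not.

\subsection{Game theory notation and definitions}

For a strategy profile $s=(s_1,\dots,s_n)$, let $(\hat s_i,s_{-i})$ be the profile in which player $i$ alone switches to $\hat s_i$. The random variable $U_i^\kappa(s)$ is the payoff of player $i$ in one play, and $U_i(s)=\{U_i^\kappa(s)\}$. Each $U_i^\kappa(s)$ is bounded, by a bound that may grow with $\kappa$.

\begin{definition}[Nash Equilibrium]
A profile $s$ is a Nash equilibrium if $\E[U_i^\kappa(s)]\ge\E[U_i^\kappa(\hat s_i,s_{-i})]$ for all $i$, $\hat s_i$, and $\kappa$.
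\end{definition}

\section{Mean Dominance and Pseudo-Nash Equilibrium}

For real random variables $X,Y$ and an integer $m\ge1$, put
\[
\Delta_m(X,Y)=\E\Bigl[\sgn\sum_{j=1}^m\bigl(Y^{(j)}-X^{(j)}\bigr)\Bigr],
\]
where the $X^{(j)}$ and $Y^{(j)}$ are $2m$ independent samples of $X$ and $Y$, and $\sgn 0=0$. In terms of the empirical means, $\Delta_m(X,Y)=\Pr[\overline Y\ge\overline X]-\Pr[\overline X\ge\overline Y]$. The next two definitions are thus Definitions~3.2 and~3.3 of~\cite{PTWZ}.

\begin{definition}[Computational Mean Dominance]\label{def:dom}
For real ensembles $X$ and $Y$, we write $X\gtrsim Y$ if for each $c\ge1$ there is $d>c$ such that $\Delta_{\lceil\kappa^d\rceil}(X_\kappa,Y_\kappa)<\kappa^{-c}$ for all large $\kappa$.
\end{definition}

\begin{definition}[Pseudo-Nash Equilibrium]
A profile $s$ is a pseudo-Nash equilibrium if $U_i(s)\gtrsim U_i(\hat s_i,s_{-i})$ for all $i$ and $\hat s_i$.
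\end{definition}

\subsection{Relation to Nash}\label{sec:nash}

This subsection is used only in Corollary~\ref{cor:nash}. Call a profile $s$ \emph{regular} if for all $i$ and $\hat s_i$ there is a constant $b\ge0$ such that, for all large $\kappa$, the difference $Z$ of independent samples of $U_i^\kappa(\hat s_i,s_{-i})$ and $U_i^\kappa(s)$ satisfies
\begin{equation}\label{eq:regular}
\E|Z-\E Z|^3\le\kappa^b\,(\Var Z)^{3/2}.
\end{equation}

\begin{proposition}\label{prop:nash}
Every regular Nash equilibrium is a pseudo-Nash equilibrium.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. In the setting of~\cite[Theorem~3.1]{PTWZ}, every profile is regular: $Z$ is bounded and its distribution does not depend on $\kappa$, so \eqref{eq:regular} holds with $b=1$ (if $\Var Z=0$, both sides vanish). A profile $s$ is also regular if utilities are polynomially bounded and each $U_i^\kappa(s)$ has at least inverse-polynomial variance, because $\Var Z\ge\Var U_i^\kappa(s)$.

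\section{Indistinguishability and Order}

A \emph{coupling} of two random variables is a joint distribution that has their distributions as its marginals. The following lemma is the only tool behind the main theorem.

\begin{lemma}\label{lem:coupling}
Let $A\cong B$ be ensembles of rational numbers of polynomial bit length. Then there are a negligible function $\epsilon$ and, for each $\kappa$, a coupling of $A_\kappa$ and $B_\kappa$ in which $\Pr[A_\kappa>B_\kappa]\le\epsilon(\kappa)$.
\end{lemma}

\begin{proof}
For each $\kappa$, let $F(t)=\Pr[A_\kappa\le t]$ and $G(t)=\Pr[B_\kappa\le t]$, and put
\[
\epsilon=\epsilon(\kappa)=\max_t\,\bigl(G(t)-F(t)\bigr)\in[0,1].
\]
The maximum is attained at one of the finitely many values of $A_\kappa$ or $B_\kappa$, say $t_\kappa$. The distinguisher that takes $t_\kappa$ as advice and accepts $z$ when $z\le t_\kappa$ has advantage $\epsilon$. Hence $\epsilon$ is negligible.

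For $u\in(0,1]$, let $Q_F(u)=\min\{t:F(t)\ge u\}$, and define $Q_G$ likewise. Since $Q_F(u)\le t$ exactly when $u\le F(t)$, a uniform $u$ makes $Q_F(u)$ a sample of $A_\kappa$. Draw such a $u$, and let $v\in(0,1]$ be $u+\epsilon$ modulo $1$. Then $v$ is uniform too, so $(Q_F(u),Q_G(v))$ is a coupling of $A_\kappa$ and $B_\kappa$. With probability $1-\epsilon$ we have $v=u+\epsilon$, and in that case
\[
F(Q_G(v))\ \ge\ G(Q_G(v))-\epsilon\ \ge\ v-\epsilon\ =\ u,
\]
which says that $Q_F(u)\le Q_G(v)$.
\end{proof}

\section{Pseudo-Nash in Games with Cryptography}

\subsection{Computational Games and Their Implementations}

We use the model of~\cite[Section~5]{PTWZ}.

\begin{definition}[Computational Game]
In a computational game, each of $n$ players chooses an interactive PPT machine as her strategy. These machines, together with PPT machines fixed by the game, run on input $1^\kappa$ and produce an outcome. Each utility is a rational number computed from the outcome in time polynomial in $\kappa$.
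\end{definition}

Utilities therefore have polynomial bit length. They may be exponentially large or small.

\begin{definition}[Implementation]
Let $\idealGame$ be a computational game whose players may call an ideal functionality $\F$. Its implementation $\realGame$ has the protocol $\Pi$ in place of $\F$, with unchanged outcomes and utilities. For a profile $\sigma$ of $\idealGame$, the profile $\Comp(\sigma)$ of $\realGame$ has each player $i$ follow $\sigma_i$ and run $\Pi$ wherever $\sigma_i$ would call $\F$.
\end{definition}

Security is meant in the composable, simulation-based sense~\cite{Canetti}. The protocol $\Pi$ \emph{securely realizes $\F$ against a single corruption} if every PPT deviation from $\Pi$ by one party has a PPT simulator, acting for that party towards $\F$, such that no PPT environment distinguishes the two executions. When nobody deviates, the same must hold for the two honest executions. The environment may run all the rest of the game and inspect the outcome.\footnote{If the game uses several sessions of $\F$, this is understood, here as in~\cite{PTWZ}, through the composition theorem of~\cite{Canetti}: if $\Pi$ securely realizes $\F$, then any PPT protocol that calls $\F$ is securely emulated by the same protocol with all those calls replaced by $\Pi$.} So, writing $\omega(\cdot)$ for the outcome ensemble of a profile and $s=\Comp(\sigma)$, the hypothesis gives for each player $i$ and real strategy $\hat s_i$ an ideal strategy $\hat\sigma_i$ with
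\begin{equation}\label{eq:security}
\omega(s)\cong\omega(\sigma)
\qquad\text{and}\qquad
\omega(\hat s_i,s_{-i})\cong\omega(\hat\sigma_i,\sigma_{-i}).
\end{equation}
The proof in~\cite{PTWZ} starts from the same two relations, stated for the environment's whole view.

\subsection{From Ideal to Real Pseudo-Nash}

\begin{theorem}[{\cite[Theorem~5.1]{PTWZ}}]\label{thm:main}
Suppose that $\Pi$ securely realizes $\F$ against a single corruption. If $\sigma$ is a pseudo-Nash equilibrium of a computational game $\idealGame$, then $s=\Comp(\sigma)$ is a pseudo-Nash equilibrium of $\realGame$.
\end{theorem}

\begin{proof}
Fix a player $i$ and a deviation $\hat s_i$, and take $\hat\sigma_i$ from~\eqref{eq:security}. Denote the ideal and the real payoffs by
\[
X=U_i(\sigma),\quad Y=U_i(\hat\sigma_i,\sigma_{-i}),
\qquad
\tilde X=U_i(s),\quad \tilde Y=U_i(\hat s_i,s_{-i}).
\]
Utilities are efficiently computable from outcomes, so $X\cong\tilde X$ and $\tilde Y\cong Y$. By Lemma~\ref{lem:coupling}, there are a negligible $\epsilon$ and couplings with $\Pr[X_\kappa>\tilde X_\kappa]\le\epsilon(\kappa)$ and $\Pr[\tilde Y_\kappa>Y_\kappa]\le\epsilon(\kappa)$.

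Draw $m$ pairs from each coupling, all $2m$ pairs independently. By the union bound, except with probability at most $2m\epsilon(\kappa)$,
\[
\sum_{j=1}^m\bigl(\tilde Y_\kappa^{(j)}-\tilde X_\kappa^{(j)}\bigr)\ \le\ \sum_{j=1}^m\bigl(Y_\kappa^{(j)}-X_\kappa^{(j)}\bigr).
\]
Each side contains one member of every pair, so its $2m$ samples are independent. Since $\sgn$ is nondecreasing and takes values in $[-1,1]$, it follows that
\begin{equation}\label{eq:transfer}
\Delta_m(\tilde X_\kappa,\tilde Y_\kappa)\ \le\ \Delta_m(X_\kappa,Y_\kappa)+4m\epsilon(\kappa).
\end{equation}

Now let $c\ge1$. As $\sigma$ is a pseudo-Nash equilibrium, $X\gtrsim Y$; let $d>c+1$ be the exponent that Definition~\ref{def:dom} provides for $c+1$. For $m=\lceil\kappa^d\rceil$ and all large $\kappa$, both terms on the right of~\eqref{eq:transfer} are below $\kappa^{-c-1}$, so their sum is below $\kappa^{-c}$. Thus $\tilde X\gtrsim\tilde Y$.
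\end{proof}

The proof uses only that the comparison of means is monotone and bounded. It therefore applies unchanged to any score in $[-1,1]$ that is nondecreasing in the deviation's payoffs and nonincreasing in the prescribed strategy's payoffs, whether or not the score is computable.

\begin{corollary}\label{cor:nash}
Suppose that $\Pi$ securely realizes $\F$ against a single corruption. If $\sigma$ is a regular Nash equilibrium of $\idealGame$, then $\Comp(\sigma)$ is a pseudo-Nash equilibrium of $\realGame$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:nash} and then Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Canetti}
R.~Canetti. Universally composable security: A new paradigm for cryptographic protocols. In \emph{FOCS}, 2001.

\bibitem{DHR}
Y.~Dodis, S.~Halevi, and T.~Rabin. A cryptographic solution to a game theoretic problem. In \emph{CRYPTO}, 2000.

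\bibitem{Goldreich}
O.~Goldreich. \emph{Foundations of Cryptography, Volume 1: Basic Tools}, Section~3.2. Cambridge University Press, 2001.

\bibitem{HP}
J.~Y. Halpern and R.~Pass. Game theory with costly computation. arXiv:0809.0024, 2008.

\bibitem{HPS}
J.~Y. Halpern, R.~Pass, and L.~Seeman. Computational extensive-form games. In \emph{EC}, 2016. arXiv:1506.03030.

\bibitem{KS}
T.~Kamihigashi and J.~Stachurski. Partial stochastic dominance via optimal transport. \emph{Operations Research Letters}, 48(5):584--586, 2020.

\bibitem{Lindeberg}
J.~W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Mathematische Zeitschrift}, 15:211--225, 1922.

\bibitem{Makarov}
G.~D. Makarov. Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory of Probability and Its Applications}, 26:803--806, 1981.

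\bibitem{PTWZ}
A.~Psomas, A.~Terzoglou, Y.~Wei, and V.~Zikas. Pseudo-equilibria, or: How to stop worrying about crypto and just analyze the game. arXiv:2506.22089, 2025.

\bibitem{Ruschendorf}
L.~R\"uschendorf. Random variables with maximum sums. \emph{Advances in Applied Probability}, 14:623--632, 1982.

\end{thebibliography}

\appendix
\section{Missing proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:nash}]
Let $s$ be a regular Nash equilibrium. Fix $i$, $\hat s_i$, and a large $\kappa$. Let $X=U_i^\kappa(s)$ and $Y=U_i^\kappa(\hat s_i,s_{-i})$ be independent, so that $Z=Y-X$ has $\E Z\le0$. If $\Var Z=0$, then $\Delta_m(X,Y)\le0$ for all $m$. Otherwise put $W=(Z-\E Z)/\sqrt{\Var Z}$. By~\eqref{eq:regular}, $\E|W|^3\le\kappa^b$.

Fix a smooth $f:\mathbb{R}\to[0,1]$ that is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and let $M=\max|f'''|$. A standard normal $N$ has the same first two moments as $W$, and $\E|N|^3<2$. Taylor's theorem at $w/h$ therefore gives, for all real $w$ and all $h>0$,
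\[
\Bigl|\E f\Bigl(\frac{w+W}{h}\Bigr)-\E f\Bigl(\frac{w+N}{h}\Bigr)\Bigr|\le\frac{M(\kappa^b+2)}{6h^3}\le\frac{M\kappa^b}{h^3}.
\]
Let $S$ be a sum of $m$ independent copies of $W$. Replace the copies by independent standard normals one at a time, each time conditioning on the sum $w$ of the other terms. This yields
\[
\Pr[S\ge0]\ \le\ \E f\Bigl(\frac Sh\Bigr)\ \le\ \E f\Bigl(\frac{\sqrt m\,N}{h}\Bigr)+\frac{mM\kappa^b}{h^3}\ \le\ \frac12+\frac{h}{\sqrt m}+\frac{mM\kappa^b}{h^3},
\]
where the last step uses $f(x)\le\ind{x>-1}$ and the fact that the density of $N$ is below $1$.

Take $h=m^{3/8}$. Since $\E Z\le0$, the event $\sum_jZ^{(j)}\ge0$ implies $S\ge0$, and so
\[
\Delta_m(X,Y)\ \le\ 2\Pr[S\ge0]-1\ \le\ 2(1+M)\,\kappa^b\,m^{-1/8}.
\]
Given $c\ge1$, let $d=8(b+c+1)$ and $m=\lceil\kappa^d\rceil$. The right side is then at most $2(1+M)\kappa^{-c-1}$, which is below $\kappa^{-c}$ for large $\kappa$.
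\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for distinguishers without advice]
Advice was used only in Lemma~\ref{lem:coupling}, to show that $\epsilon=G(t_\kappa)-F(t_\kappa)$ is negligible. The ensembles $A,B$ to which the theorem applies that lemma can be sampled in polynomial time by playing the game, so a distinguisher can use a random threshold instead, as in the Cram\'er--von Mises distance. On input $z$, it independently draws $a$ from $A_\kappa$ and $b,T$ from $B_\kappa$, and accepts with probability
\[
\tfrac12+\tfrac12\,\ind{z\le T}\bigl(\ind{b\le T}-\ind{a\le T}\bigr).
\]
Conditioning on $T$ shows that its advantage is $\frac12\E[(G(T)-F(T))^2]$. Write $T=Q_G(u)$ with $u$ uniform. Since $G(t_\kappa)\ge\epsilon$, the event $G(t_\kappa)-\epsilon/2<u\le G(t_\kappa)$ has probability $\epsilon/2$. On this event $T\le t_\kappa$, and hence $G(T)-F(T)\ge u-F(t_\kappa)\ge\epsilon/2$. The advantage is thus at least $\epsilon^3/16$, so $\epsilon$ is negligible.
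\end{proof}

\section{An Example}

Regularity cannot simply be dropped from Corollary~\ref{cor:nash}, even when the game has a fixed finite payoff table. The reason is that a PPT deviation can read $\kappa$. The example below refutes the unqualified Nash clause of the informal Theorem~1.1 of~\cite{PTWZ}. It does not contradict their Theorem~5.1, nor their Theorem~3.1, in which payoff distributions do not depend on $\kappa$.

\begin{example}[A Rare Gamble]\label{ex:rare}
A single player chooses between a safe action, which pays $0$, and a gamble, which pays $1$ with probability $3/4$ and $-4$ with probability $1/4$. No cryptography is used, so the real and ideal games coincide. The gamble has negative expectation, so playing safe is a Nash equilibrium.

Consider the PPT deviation that writes $\kappa=2^\ell+j$ with $0\le j<2^\ell$ and gambles with probability $2^{-j}$. Let $Y_\kappa$ be its payoff. Fix any $d>1$. For large $\ell$, take $j=\lceil d\ell\rceil+3$, $\kappa=2^\ell+j$, and $m=\lceil\kappa^d\rceil$. Then $2^{d\ell}\le m\le(1+o(1))2^{d\ell}$, so the expected number of gambles in $m$ plays, $\lambda=m2^{-j}$, lies in $[1/16,1/6]$.

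With no gamble, the total payoff has sign $0$. Exactly one gamble occurs with probability at least $\lambda(1-\lambda)$, and then the expected sign is $1/2$. Two or more occur with probability at most $\lambda^2/2$. Hence
\[
\Delta_m(0,Y_\kappa)\ \ge\ \frac{\lambda(1-\lambda)}2-\frac{\lambda^2}2\ =\ \lambda\Bigl(\frac12-\lambda\Bigr)\ \ge\ \frac1{48}.
\]
For every $d>1$ this happens for infinitely many $\kappa$, so Definition~\ref{def:dom} fails at $c=1$. Playing safe is therefore not a pseudo-Nash equilibrium.
\end{example}

\end{document}
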